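\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\rmd}{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Favard separation method for forced wave equations]{Favard separation method and Haraux's compactness problem for forced wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haraux asked in 1978 whether the bounded solutions of a wave equation with monotone Lipschitz damping and periodic forcing are precompact in the energy space. Using Favard's method of minimal solutions and separation, we show that the answer is positive in dimension one, even for almost periodic forcing, and negative on suitable convex domains in every dimension $N\ge3$. In dimension two, compactness fails for a forcing with two basic frequencies.
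\end{abstract}

\maketitle

\section{Introduction}

Almost periodic functions have been tied to vibrating systems since the early days of Bohr's theory, because every free vibration of a bounded membrane is almost periodic in time. The theory of forced and damped vibrations was developed by Amerio, Prouse, Biroli, Zhikov, Haraux and others; see the books of Amerio and Prouse \cite{AP} and Levitan and Zhikov \cite{LZ}. Its main obstacle is compactness. An almost periodic function has precompact range, whereas energy estimates give only boundedness, and the wave equation has no smoothing effect.

Let $\Omega\subset\R^N$ be a bounded domain and let $g:\R\to\R$ be nondecreasing and Lipschitz continuous. These assumptions are in force in the whole paper. Consider
\begin{equation}\label{WE}
u_{tt}-\Delta u+g(u_t)=f(t,x)\ \hbox{ in }\R_+\times\Omega,\qquad u=0\ \hbox{ on }\R_+\times\partial\Omega,
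\end{equation}
and regard $U=(u,u_t)$ as a curve in the energy space $\cH=H^1_0(\Omega)\times L^2(\Omega)$. The following question of Haraux dates from 1978 and is Problem 1.2 in his list \cite{H15}.\footnote{The statement in \cite{H15} reads ``nonincreasing''. The examples given there, $g(v)=v^+$ and $g(v)=cv^3$ with $c>0$, show that nondecreasing is meant.}

\medskip
\noindent{\em Assume that $f:\R\to L^2(\Omega)$ is continuous and periodic and that $U$ is bounded in $\cH$ on $\R_+$. Is $U(\R_+)$ precompact in $\cH$?}
\medskip

The answer is known to be positive in two extreme cases: when $g=0$, and when $g^{-1}$ is uniformly continuous \cite{H83}. Both results hold for almost periodic $f$, and the question is raised in \cite{H15} for such $f$ as well. Earlier results for strongly dissipative $g$ are in \cite{AP,BH}. Haraux points out that even the case $N=1$, $g(v)=v^+$ seems nontrivial. We know of no later progress on the problem; for related results on the string with linear time-periodic damping, see Paunonen and Seifert \cite{PS}.

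In this paper we settle the problem by the separation method of Favard \cite{F}. Favard singled out a bounded solution of least size. By the parallelogram law and a separation condition on differences of solutions, this solution is unique, and so it inherits the recurrence of the equation. Liu and Wang \cite{LW} carried the method over to stochastic equations. There the bounded solutions are not compact, and they work instead with the distributions of solutions, which are. Our first result is of Favard type and needs no compactness.

\medskip
\noindent{\bf Theorem A.} {\em Let $f:\R\to L^2(\Omega)$ be almost periodic. If \eqref{WE} has a solution which is bounded in $\cH$ on $\R_+$, then it has an almost periodic solution $\bar U:\R\to\cH$. If $f$ is periodic, then $\bar U$ can be taken periodic with the same period.}
\medskip

For periodic $f$ this is the theorem of Browder and Petryshyn \cite{BP}. Related theorems under compactness or weak continuity assumptions are due to Zhikov \cite{Z} and Ishii \cite{I}. For us Theorem A is a step towards the next result. There we compare a bounded solution with $\bar U$ and apply a separation argument to the limiting distribution of the values of their difference.

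\medskip
\noindent{\bf Theorem B.} {\em Let $N=1$ and let $f:\R\to L^2(\Omega)$ be almost periodic. For every solution $U$ of \eqref{WE} which is bounded in $\cH$ on $\R_+$, there is an almost periodic solution $U^*$ such that $\|U(t)-U^*(t)\|\to0$ as $t\to+\infty$. In particular, $U(\R_+)$ is precompact in $\cH$.}
\medskip

In general the answer to Haraux's question is negative, for instance for $g(v)=(v-1)^+$.

\medskip
\noindent{\bf Theorem C.} {\em Let $N\ge3$, and assume that $g$ vanishes near $0$ but not identically. Then there are a bounded convex domain $\Omega\subset\R^N$, a continuous $2\pi$-periodic function $f:\R\to L^2(\Omega)$ and a solution $U$ of \eqref{WE} such that $U(\R_+)$ is bounded but not precompact in $\cH$.}
\medskip

We also prove Theorem C for $N=2$ with a quasi-periodic $f$ having two basic frequencies (Theorem C$'$). So for almost periodic forcing the answer is positive exactly when $N=1$. The case $N=2$ with periodic forcing is not decided here.

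In Theorem C the forcing makes the solution turn slowly from one eigenmode to the next, infinitely many times, with almost no loss of energy. The idea of such a rotation comes from the abstract examples of Baillon \cite{Ba} and Hundal \cite{Hu} of weak but not strong convergence. The difficulty is to produce it with a local damping. For this we need uniformly bounded eigenfunctions which tend to zero uniformly on an open set, and we find them among bouncing ball modes.

The paper has the following structure. Section 2 collects the standard facts that we use. Section 3 contains the proofs of Theorems A and B. In Section 4 we construct a planar convex domain with the required eigenfunctions, and in Section 5 we prove Theorem C. Section 6 treats dimension two and lists what remains open.

We write $\R_+=[0,\infty)$, $\N=\{1,2,\dots\}$, $\T=\R/2\pi\Z$ and $v^+=\max\{v,0\}$. All functions are real. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ or to the energy space, according to the context, and $\|\cdot\|_\infty$ is the supremum norm.

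\section{Preliminary}

\subsection{Almost periodic functions}
Let $f$ be a bounded continuous function from $\R$ to a Banach space, and put $f^s=f(s+\cdot)$. The {\em hull} $H(f)$ is the closure of $\{f^s:s\in\R\}$ in the uniform norm, and $f$ is {\em almost periodic} if $H(f)$ is compact. Translations act isometrically on $H(f)$, which gives the following recurrence properties; see \cite{LZ}.

\begin{prop}\label{rec}
Let $f$ be almost periodic and $F,G\in H(f)$. Then $G^{s_n}\to F$ for some sequence $s_n\to+\infty$, and also for some sequence $s_n\to-\infty$. Moreover $f^{t_n}\to f$ for some sequence $t_n\to+\infty$ in $2\pi\N$.
\end{prop}

\subsection{The wave equation and separation of solutions}
We equip $\cH$ with the norm given by $\|(u,v)\|^2=\|\nabla u\|^2+\|v\|^2$. The free wave equation generates a unitary group $S(t)$ on $\cH$, whose orbits are almost periodic by the eigenfunction expansion. Solutions of \eqref{WE} are understood in the sense of Duhamel's formula. Since $g$ is Lipschitz, they exist globally and are unique.

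Let $\Phi_F(t)X$ be the solution with forcing $F$ and initial value $X$. The energy identity and the monotonicity of $g$ give
\begin{equation}\label{contr}
\|\Phi_F(t)X-\Phi_G(t)Y\|\le\|X-Y\|+t\|F-G\|_\infty,\qquad t\ge0.
\end{equation}
Let $U,\tilde U$ be two solutions with the same forcing, and put $W=(w,w_t)=U-\tilde U$ and $h=g(u_t)-g(\tilde u_t)$. Then
\begin{equation}\label{energy}
\|W(t)\|^2+2\int_0^t\!\!\int_\Omega hw_t=\|W(0)\|^2,\qquad hw_t\ge0,\qquad h^2\le{\rm Lip}(g)\,hw_t .
\end{equation}
So the separation $\|W(t)\|$ is nonincreasing and $h\in L^2(\R_+\times\Omega)$. By Duhamel's formula, for every $T>0$,
\begin{equation}\label{free}
\sup_{0\le s\le T}\|W(t+s)-S(s)W(t)\|\to0\quad\hbox{as }t\to+\infty.
\end{equation}

\subsection{Limiting distributions}
We use Young measures in the following form; see \cite[Chapter 6]{Pe}.

\begin{prop}\label{young}
Let $G$ be a bounded open subset of a Euclidean space and let $\{\phi_n\}$ be bounded in $L^2(G;\R^m)$. Along a subsequence, there is a measurable family of probability measures $\nu_s$, $s\in G$, such that $J(\phi_n)$ converges weakly-$*$ to $s\mapsto\int J\rmd\nu_s$ for every bounded continuous $J$. Moreover:
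\begin{itemize}
\item[(i)] $\phi_n$ converges weakly in $L^2$ to $s\mapsto\int\xi\rmd\nu_s(\xi)$;
\item[(ii)] $\phi_n$ converges in measure on a measurable set $G'\subset G$ if and only if $\nu_s$ is a Dirac measure for a.e.\ $s\in G'$;
\item[(iii)] $\int_G\int\Psi(s,\xi)\rmd\nu_s(\xi)\rmd s\le\liminf_n\int_G\Psi(s,\phi_n(s))\rmd s$ for every nonnegative Carath\'eodory function $\Psi$.
\end{itemize}
\end{prop}

\subsection{Dirichlet eigenvalues}\label{eig}
We need three classical facts.

(i) On a bounded convex planar domain, every $v\in H^1_0$ with $\Delta v\in L^2$ lies in $H^2$ and satisfies $\|\nabla^2v\|\le\|\Delta v\|$; see \cite[Chapter 3]{Gr}. In particular $\|v\|_\infty\le C\|\Delta v\|$.

(ii) For a self-adjoint family with compact resolvent whose quadratic form depends analytically on a real parameter, on a fixed form domain, the eigenvalues and an orthonormal eigenbasis can be arranged in analytic branches. The derivatives of the branches issuing from an eigenvalue are the eigenvalues of the derivative of the form, restricted to the eigenspace \cite[Chapter VII]{Ka}.

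(iii) Suppose that a smooth part of the boundary moves with outward normal velocity $\zeta$. Then the restricted form in (ii), after pulling back to a fixed domain, is $e\mapsto-\int\zeta(\partial_{\bf n}e)^2$. This is Hadamard's formula; see \cite{He}.

\section{Favard separation and compactness in dimension one}

In this section $f$ is almost periodic and $U$ is a solution of \eqref{WE} which is bounded on $\R_+$. At first $N$ is arbitrary. For $F\in H(f)$ and $X\in\cH$ put
\[
r(F,X)=\inf_{\epsilon>0}\ \sup\{\|U(t)-X\|:\ t\ge1/\epsilon,\ \|f^t-F\|_\infty<\epsilon\},\qquad m(F)=\inf_{X\in\cH}r(F,X).
\]
The sets of times are nonempty by Proposition \ref{rec}. The function $r$ is $1$-Lipschitz in $X$ and upper semicontinuous in $F$, so $m$ is upper semicontinuous. The number $m(F)$ plays the role of Favard's minimal value. It is an asymptotic radius in the sense of Edelstein \cite{E}; compare the use of centers for isometric cocycles in \cite{CNP}.

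\begin{lem}\label{center}
For each $F\in H(f)$ the function $r(F,\cdot)$ has a unique minimum point $c(F)$, and
\begin{equation}\label{par}
r(F,X)^2\ge m(F)^2+\tfrac12\|X-c(F)\|^2\quad\hbox{for all }X\in\cH.
\end{equation}
\end{lem}

\begin{proof}
The parallelogram law gives
\[
m(F)^2\le r\big(F,\tfrac{X+Y}2\big)^2\le\tfrac12r(F,X)^2+\tfrac12r(F,Y)^2-\tfrac14\|X-Y\|^2 .
\]
So a minimizing sequence is Cauchy and converges to a minimum point $c(F)$. Taking $Y=c(F)$ gives \eqref{par}, and hence uniqueness.
\end{proof}

\begin{lem}\label{inv}
The function $m$ is constant, the map $c:H(f)\to\cH$ is continuous, and $\Phi_F(s)c(F)=c(F^s)$ for $s\ge0$.
\end{lem}

\begin{proof}
If $t_n\to+\infty$ and $f^{t_n}\to F^s$, then $f^{t_n-s}\to F$, and \eqref{contr} gives $\|U(t_n)-\Phi_F(s)X\|\le\|U(t_n-s)-X\|+o(1)$. Hence
\begin{equation}\label{mono}
r(F^s,\Phi_F(s)X)\le r(F,X),\qquad m(F^s)\le m(F)\qquad(s\ge0).
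\end{equation}
Given $F,G\in H(f)$, choose $s_n\to-\infty$ with $G^{s_n}\to F$. Then $m(G)\le\limsup_n m(G^{s_n})\le m(F)$. So $m$ is constant, and \eqref{mono} shows that $\Phi_F(s)c(F)$ minimizes $r(F^s,\cdot)$. Finally, if $F_n\to F$, then \eqref{par} gives
\[
\limsup_n\tfrac12\|c(F)-c(F_n)\|^2\le\limsup_n r(F_n,c(F))^2-m^2\le0.\qedhere
\]
\end{proof}

These two lemmas yield Theorem A.

\begin{thm}\label{thA}
The function $\bar U(t)=c(f^t)$ is an almost periodic solution of \eqref{WE} on $\R$, and every period of $f$ is a period of $\bar U$.
\end{thm}

\begin{proof}
By Lemma \ref{inv}, $\bar U$ is a solution. Since $c$ is uniformly continuous, $\bar U^{s_n}$ converges uniformly whenever $f^{s_n}$ does. The last assertion is clear from the definition.
\end{proof}

From now on in this section $N=1$, and after a rescaling $\Omega=(0,\pi)$. Write $\bar U=(\bar u,p)$, $W=(w,w_t)=U-\bar U$ and $h=g(p+w_t)-g(p)$. We extend $w$, $w_t$ and $h$ as odd $2\pi$-periodic functions of $x$. The map $(w_0,w_1)\mapsto\frac12(w_1+w_0')$ is an isomorphism from $\cH$ onto the functions of mean zero in $L^2(\T)$, and it turns $S(t)$ into translation by $t$. Let $\phi(t,\cdot)$ be the image of $S(-t)W(t)$. Then $\phi\in C^1(\R_+;L^2(\T))$ and
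\begin{equation}\label{dal}
w_t(t,x)=\phi(t,t+x)-\phi(t,t-x),\qquad \partial_t\phi(t,s)=-\tfrac12h(t,s-t).
\end{equation}
Compactness of $\phi(t,\cdot)$ could fail by concentration or by oscillation. We first exclude concentration.

\begin{lem}\label{ui}
The family $\{\phi(t,\cdot)^2:t\ge0\}$ is uniformly integrable.
\end{lem}

\begin{proof}
Let $J(\xi)=((|\xi|-R)^+)^2$. By \eqref{dal} and the oddness of $h$,
\[
\frac{\rm d}{{\rm d}t}\int_\T J(\phi)=-\frac12\int_0^\pi h(t,x)\big[J'(\phi(t,t+x))-J'(\phi(t,t-x))\big]\rmd x\le0,
\]
because both $h$ and the bracket have the sign of $w_t$ or vanish. So the integral of $\phi(t,\cdot)^2$ over $\{|\phi(t,\cdot)|>2R\}$ is at most $4\int_\T J(\phi(0,\cdot))$, which tends to $0$ as $R\to\infty$.
\end{proof}

To exclude oscillation we pass to distributions. Young measures were used for unforced damped waves by Slemrod \cite{S}. Choose $t_n\to+\infty$ in $2\pi\N$ with $p^{t_n}\to p$ uniformly in $L^2(\Omega)$, and put $\phi_n=\phi(t_n,\cdot)$. Along a subsequence, $\phi_n$ has a Young measure $\nu_s$ and a weak limit $\bar\phi$, which has mean zero. Define
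\[
d(s)=\int(\xi-\bar\phi(s))^+\rmd\nu_s(\xi)=\int(\bar\phi(s)-\xi)^+\rmd\nu_s(\xi).
\]
Then $d\in L^2(\T)$, and $d(s)=0$ exactly when $\nu_s$ is a Dirac measure. Let $\bar W$ be the free wave whose initial value corresponds to $\bar\phi$. Its velocity is $\bar v(t,x)=\bar\phi(t+x)-\bar\phi(t-x)$. The next lemma says that, wherever $h\ne0$, the velocity $w_t$ is separated from $\bar v$ by the spread of the limiting distribution.

\begin{lem}\label{sep}
The function $U^*=\bar U+\bar W$ is an almost periodic solution of \eqref{WE}, and for a.e.\ $(t,x)\in\R_+\times(0,\pi)$,
\begin{equation}\label{sepineq}
h\,(w_t-\bar v)\ge|h|\,\big(d(t+x)+d(t-x)\big).
\end{equation}
\end{lem}

\begin{proof}
We have $h\in L^2(\R_+\times\Omega)$ and $p^{t_n}\to p$. Together with \eqref{free} and $t_n\in2\pi\N$, this gives
\[
g\big(p(t,x)+\phi_n(t+x)-\phi_n(t-x)\big)-g(p(t,x))\to0\quad\hbox{in }L^2((0,T)\times(0,\pi))
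\]
for every $T$. The pair $(\phi_n(t+x),\phi_n(t-x))$ has Young measure $\nu_{t+x}\otimes\nu_{t-x}$. To see this, take $t+x$ and $t-x$ as coordinates and integrate products $J_1(\phi_n(t+x))J_2(\phi_n(t-x))$ over rectangles.

Consider the closed interval $I(t,x)=\{v:g(p(t,x)+v)=g(p(t,x))\}$. By Proposition \ref{young} (iii), for a.e.\ $(t,x)$ we have $\xi-\zeta\in I(t,x)$ for all $\xi\in{\rm supp}\,\nu_{t+x}$ and $\zeta\in{\rm supp}\,\nu_{t-x}$. The same then holds for $\xi,\zeta$ in the closed convex hulls of these supports. The numbers
\[
\bar\phi(s)+d(s)=\int\max\{\xi,\bar\phi(s)\}\rmd\nu_s,\qquad\bar\phi(s)-d(s)=\int\min\{\xi,\bar\phi(s)\}\rmd\nu_s
\]
lie in the closed convex hull of ${\rm supp}\,\nu_s$. Therefore
\[
\bar v(t,x)\pm\big(d(t+x)+d(t-x)\big)\in I(t,x).
\]
In particular $g(p+\bar v)=g(p)$, so $U^*$ is a solution. It is a sum of two almost periodic functions. By monotonicity, $h(w_t-v)=(g(p+w_t)-g(p+v))(w_t-v)\ge0$ for every $v\in I(t,x)$. Applying this to the two values above gives \eqref{sepineq}.
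\end{proof}

We can now prove Theorem B.

\begin{thm}
If $N=1$, then $\|U(t)-U^*(t)\|\to0$ as $t\to+\infty$.
\end{thm}

\begin{proof}
Apply \eqref{energy} to $U$ and $U^*$. The difference of their damping terms is again $h$, so $h(w_t-\bar v)$ is integrable over $\R_+\times(0,\pi)$. By \eqref{dal} and \eqref{sepineq},
\[
\int_0^\infty\!\!\int_\T d(s)|\partial_t\phi(t,s)|\rmd s\rmd t=\frac12\int_0^\infty\!\!\int_0^\pi|h|\big(d(t+x)+d(t-x)\big)\rmd x\rmd t<\infty .
\]
Hence $d\cdot\phi_n$ converges in $L^1(\T)$, and $\phi_n$ converges in measure on $\{d>0\}$. So $\nu_s$ is a Dirac measure a.e.\ on this set, which is possible only if the set is null. Thus $d=0$ a.e., and $\phi_n$ converges in measure on $\T$. By Lemma \ref{ui} and Vitali's theorem, $\phi_n\to\bar\phi$ in $L^2(\T)$. This means that $\|U(t_n)-U^*(t_n)\|\to0$. Since $\|U(t)-U^*(t)\|$ is nonincreasing, the theorem follows.
\end{proof}

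\section{A convex domain with bouncing ball eigenfunctions}

In this section we construct the cross-section of the domain in Theorem C. The use of a stretching parameter to study bouncing ball modes is due to Hassell \cite{Ha}. Li and Zworski \cite{LiZ} recently showed that almost every horizontally stretched stadium has eigenfunctions concentrating in its rectangular part. We need estimates in the supremum norm, together with rational independence of the spectrum. The latter is generic among all domains \cite{PrS}, but our domains form a special class. We therefore give complete proofs.

Let $q(x)=0$ for $|x|\le\pi$ and $q(x)=\exp(-1/(|x|-\pi))$ for $|x|>\pi$. Put $\beta=(1+q)^{1/2}$ and $\ell=\pi+\frac14$. The function $\pi/\beta$ is concave on $[0,\ell]$, since for $x>\pi$ this amounts to $(1-2(x-\pi))(1+q)\ge\frac32q$. Let $\mathcal Y$ be the set of positive concave $Y\in C^\infty[0,\ell]$ such that
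\[
Y=\pi/\beta\ \hbox{ on }[0,\pi+\tfrac18],\qquad Y^{(m)}(\ell)=0\ \hbox{ for all }m\ge2 .
\]
With the $C^\infty$ topology, $\mathcal Y$ is completely metrizable. By cutting off second derivatives near $\ell$ we see that $\mathcal Y$ is nonempty, and that the functions which are affine near $\ell$ are dense in it. For $Y\in\mathcal Y$ and $\tau\in[1,2]$ consider the Dirichlet operator
\[
K_\tau=-\tau\partial_x^2-\partial_y^2\quad\hbox{on}\quad D_Y=\{(x,y):0<x<\ell,\ 0<y<Y(x)\}.
\]
The domain $D_Y$ is convex and consists of the square $(0,\pi)^2$ and the {\em wing} $D_Y\cap\{x\ge\pi\}$. The substitution $x\mapsto x/\sqrt\tau$ turns $K_\tau$ into $-\Delta$ on a convex domain $D_{\tau,Y}$. For $k\in\N$ put
\[
u^0_k=\tfrac2\pi\sin x\sin ky\ \hbox{ on the square},\qquad u_k^0=0\ \hbox{ on the wing}.
\]
Then $\|u^0_k\|=\|\partial_xu_k^0\|=1$. All estimates as $k\to\infty$ below are uniform in $\tau$.

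Let $L=-\tau\partial_x^2+k^2q$, acting on odd functions on $\R$ with the norm of $L^2(0,\infty)$. By the min-max principle its first two eigenvalues are at most $\tau$ and $4\tau$. The corresponding normalized eigenfunctions $\chi$ are bounded in $H^1$ and satisfy $\int q\chi^2=O(k^{-2})$. So they are precompact in $L^2$, with limits in $H^1_0(0,\pi)$. By lower semicontinuity, the two eigenvalues are $\mu_0=\tau+o(1)$ and $4\tau+o(1)$. For the same reason the normalized ground state $\psi$, taken positive on $(0,\infty)$, converges in $H^1(0,\infty)$ to $\sqrt{2/\pi}\sin x\,{\bf 1}_{[0,\pi]}$.

\begin{de}
Put $\varrho=1+k^2q$. A family $w=w_{k,\tau}$ of odd functions on $\R$, with values in a Hilbert space which may depend on $k$, is {\em tame} if $\|\varrho^a\partial_x^mw\|_{L^2}=O(k^\epsilon)$ for all $a\ge0$, all integers $m\ge0$ and all $\epsilon>0$.
\end{de}

Put $\gamma=\beta'/\beta$. The functions $q$, $\gamma$ and all their derivatives are $O(q^{1-\epsilon})$ for $0<\epsilon<1$, and $k^2q^{1-\epsilon}\le k^{2\epsilon}\varrho$. Hence the estimates defining tameness are preserved by $\partial_x$, and by multiplication by $k^2q$, $k^2\gamma$, $k^2\gamma'$ and $(1+q)^{-1}$.

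\begin{lem}\label{agmon}
Let $(L-\mu_0)\chi=r$, where $r$ is a tame scalar family and $\chi\in H^2(\R)$ is odd, with $\|\chi\|=O(k^\epsilon)$ for all $\epsilon>0$. Then $\chi$ is tame. In particular, $\psi$ is tame.
\end{lem}

\begin{proof}
Multiplying the equation by $\varrho^{2a}\chi$ gives
\[
\tau\|(\varrho^a\chi)'\|^2+\|\varrho^{a+1/2}\chi\|^2=\langle\varrho^ar,\varrho^a\chi\rangle+(1+\mu_0)\|\varrho^a\chi\|^2+\tau\|(\varrho^a)'\chi\|^2 .
\]
Since $|\varrho'|\le C_\epsilon k^\epsilon\varrho$, induction on $a=0,\frac12,1,\dots$ gives the required bounds for $\chi$ and $\chi'$. The bounds for higher derivatives follow by differentiating the equation.
\end{proof}

\begin{lem}\label{quasi}
For large $k$ and all $\tau\in[1,2]$ there are $\Lambda_\tau=k^2+\tau+o(1)$ and $u_\tau\in H^2\cap H^1_0(D_Y)$ with $\|u_\tau\|=1$ such that
\[
\|(K_\tau-\Lambda_\tau)u_\tau\|\le k^{-10},\qquad\|u_\tau-u_k^0\|_\infty+\|\partial_x(u_\tau-u_k^0)\|=o(1).
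\]
\end{lem}

\begin{proof}
In the coordinates $(x,\eta)$ with $\eta=\beta(x)y\in(0,\pi)$, we have
\[
K_\tau-k^2=L+(1+q)B+\mathcal R,
\]
where
\[
B=-\partial_\eta^2-k^2,\qquad\mathcal R=-\tau\big(2\gamma\,\eta\partial_\eta\partial_x+\gamma'\eta\partial_\eta+\gamma^2(\eta\partial_\eta)^2\big).
\]
We consider this operator on the strip $\R\times(0,\pi)$. Let $X_0=L^2(0,\pi)$, and let $X_2=H^2\cap H^1_0(0,\pi)$ with squared norm $\|v\|^2+k^{-2}\|v'\|^2+k^{-4}\|v''\|^2$. Put $s_k=\sqrt{2/\pi}\sin k\eta$. The operator $k\mathcal R$ maps tame $X_2$-valued families to tame $X_0$-valued families. By the sine expansion, $B^{-1}:X_0\cap s_k^\perp\to X_2$ has norm $O(k^{-1})$.

Let $w_0=\psi s_k$. We claim that for each $n\in\N$ there are $w$ and $\mu$ such that $k(w-w_0)$ is tame in $X_2$, $\mu-\mu_0=O(k^{-1+\epsilon})$ for all $\epsilon>0$, and
\[
(K_\tau-k^2-\mu)w=k^{-n}r\quad\hbox{with $r$ tame in }X_0 .
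\]
For $n=1$ take $w=w_0$ and $\mu=\mu_0$. Given $w,\mu$ for some $n$, write $r=(\sigma\psi+r_1)s_k+r_2$, where $\sigma\in\R$, $r_1\perp\psi$, and $r_2(x)\perp s_k$ for all $x$. Put
\[
\hat w=-k^{-n}\big[((L-\mu_0)^{-1}r_1)s_k+(1+q)^{-1}B^{-1}r_2\big],\qquad\hat\mu=k^{-n}\sigma .
\]
The inverse of $L-\mu_0$ is uniformly bounded on $\psi^\perp$, so $k^n\hat w$ is tame in $X_2$ by Lemma \ref{agmon}. The error $(K_\tau-k^2-\mu-\hat\mu)(w+\hat w)$ equals
\[
-k^{-n}(L-\mu_0)(1+q)^{-1}B^{-1}r_2+\mathcal R\hat w-(\mu-\mu_0)\hat w-\hat\mu(w+\hat w-w_0).
\]
Each of these terms is $k^{-n-1}$ times a tame family, and the claim follows.

Take $n=11$, restrict $w$ to $x>0$, and multiply it by a smooth function of $x$ which equals $1$ for $x\le\pi+\frac1{16}$ and $0$ for $x\ge\pi+\frac18$. For $x\ge\pi+\frac1{16}$ we have $\varrho\ge k^2/C$, so the additional error is smaller than any power of $k$. We obtain a function in $H^2\cap H^1_0(D_Y)$.

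Since $\|v\|_\infty\le Ck^{1/2}\|v\|_{X_2}$, we have $\|w-w_0\|_\infty=O(k^{-1/2+\epsilon})$. The $x$-derivative at fixed $y$ is $\partial_x+\gamma\eta\partial_\eta$, and $\|\gamma\eta\partial_\eta w\|+\|\partial_x(w-w_0)\|=O(k^{-1+\epsilon})$. Finally, $\eta=y$ on the square, and $\psi$ converges in $H^1$, hence also uniformly. So the lemma holds, after normalization, with $\Lambda_\tau=k^2+\mu$.
\end{proof}

\begin{lem}\label{gap}
Let $Y\in\mathcal Y$ and let $\mathcal I\subset[1,2]$ be an interval of positive length. For every large $k$ there is $\tau\in\mathcal I$ such that $K_\tau$ has a simple eigenvalue with a normalized eigenfunction $e$ satisfying $\|e-u_k^0\|_\infty=o(1)$.
\end{lem}

\begin{proof}
{\em Step 1. A spectral window.} By the symmetry of $K_\tau$ and Lemma \ref{quasi},
\[
(\Lambda_{\tau'}-\Lambda_\tau)\langle u_{\tau'},u_\tau\rangle=(\tau'-\tau)\langle\partial_xu_{\tau'},\partial_xu_\tau\rangle+O(k^{-10}).
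\]
So $\Lambda_{\tau'}-\Lambda_\tau=(1+o(1))(\tau'-\tau)+O(k^{-10})$. Let $\tilde\Lambda$ be the piecewise linear interpolant of $\Lambda_\tau$ on a grid of step $k^{-4}$. For large $k$ we have $\tilde\Lambda'\le\frac32$ and $|\tilde\Lambda(\tau)-\Lambda_\tau|\le4k^{-4}$. Let $n(\tau)$ be the number of eigenvalues $E$ of $K_\tau$, with multiplicity, in the window $|E-\tilde\Lambda(\tau)|<k^{-3}$. By Lemma \ref{quasi}, $n(\tau)\ge1$.

{\em Step 2. The speed of the eigenvalues.} We claim that, for large $k$, any two orthonormal eigenfunctions $e_1,e_2$ with eigenvalues in the window satisfy
\begin{equation}\label{speed}
\|\partial_xe_1\|^2+\|\partial_xe_2\|^2\ge4 .
\end{equation}
Suppose this fails along a sequence $k\to\infty$. On the square write $e_i=\sum_lc_l(x)\sin ly$. Then $-\tau c_l''=(E-l^2)c_l$ and $c_l(0)=0$, where $E=k^2+\tau+o(1)$. For $l\ne k$, $c_l$ is a multiple of $\sin\kappa x$ or $\sinh\kappa x$ with $\kappa^2\ge k/2$, so $\|c_l\|\le Ck^{-1/2}\|c_l'\|$. The function $c_k$ is a multiple of $\sin\kappa x$ with $\kappa\to1$. Hence, in $L^2$ of the square, each $e_i$ is a multiple of $u_k^0$ up to $o(1)$.

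So some unit vector $e$ in the span of $e_1,e_2$ tends to $0$ in $L^2$ of the square, and $\|\partial_xe\|<2$. By Poincar\'e's inequality in $x$, the norm of $e$ on the wing is at most $\frac14\|\partial_xe\|<\frac12$. This contradicts $\|e\|=1$.

{\em Step 3. Counting.} The analytic eigenvalue branches $E_i(\tau)$ satisfy $E_i'=\|\partial_xe_i\|^2\ge0$. Only those with $E_i(1)\le2k^2$ can enter the window, and by comparison with a rectangle there are at most $Ck^2$ of them. Summing over these branches, put
\[
G(\tau)=\sum_i\max\big\{-k^{-3},\min\{k^{-3},E_i(\tau)-\tilde\Lambda(\tau)\}\big\}.
\]
Then $G$ is Lipschitz and $|G|\le C/k$. Suppose that $n\ge2$ throughout $\mathcal I$. Averaging \eqref{speed} over pairs gives $G'\ge2n-\frac32n\ge1$ a.e.\ on $\mathcal I$, which is impossible for large $k$. So $n(\tau)=1$ for some $\tau\in\mathcal I$.

For this $\tau$ write $u_\tau=\sigma e+v$, where $e$ is the normalized eigenfunction in the window, $\sigma\ge0$ and $v\perp e$. All other eigenvalues are at distance at least $\frac12k^{-3}$ from $\Lambda_\tau$. So $\|v\|\le2k^{-7}$ and $\|K_\tau v\|\le k^{-10}+\Lambda_\tau\|v\|=O(k^{-5})$. By Subsection \ref{eig} (i), $\|v\|_\infty\to0$. Also $\sigma\to1$, and the lemma follows.
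\end{proof}

Let $E_1\le E_2\le\cdots$ now denote the ordered Dirichlet eigenvalues of $D_{\tau,Y}$, with multiplicity. They are continuous on the Baire space $\mathcal X=(1,2)\times\mathcal Y$, as one sees by pulling back to a fixed rectangle.

\begin{lem}\label{indep}
Let $\sigma\in\{\frac12,1\}$ and let $r_1,\dots,r_n$ be rational numbers, not all zero. Then the closed set $\{\sum_ir_iE_i^\sigma=0\}$ has empty interior in $\mathcal X$.
\end{lem}

\begin{proof}
Suppose that the relation holds on a nonempty open set. Multiplicities are upper semicontinuous, so after shrinking the set we may assume that those of $E_1,\dots,E_n$ are constant on it. Choose $(\tau,Y)$ in this set with $Y$ affine on some interval $(\ell',\ell)$. The slope there is negative. So, by changing $\tau$ slightly, we can arrange that the angle of $D_{\tau,Y}$ at its upper right vertex is $\pi/\alpha$ with $\alpha$ irrational. Let $\Gamma$ be the straight part of the upper boundary that corresponds to $(\ell',\ell)$.

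In polar coordinates $(R,\vartheta)$ at the vertex, with $\vartheta=0$ on $\Gamma$, an eigenfunction $e$ with eigenvalue $E$ has the Bessel expansion $\sum_{m\ge1}b_mJ_{m\alpha}(\sqrt ER)\sin m\alpha\vartheta$. By analyticity, not all $b_m$ vanish. On $\Gamma$,
\begin{equation}\label{bessel}
-R\,\partial_{\bf n}e=\sum_{m\ge1}m\alpha\,b_mJ_{m\alpha}(\sqrt ER).
\end{equation}
The numbers $b_mJ_{m\alpha}(\sqrt ER_0)$ are bounded for a small fixed $R_0$. From the power series of the Bessel functions it follows that, for $R<R_0$, \eqref{bessel} is an absolutely convergent series in the powers $R^{m\alpha+2l}$, $l\ge0$. Its leading term shows that $\partial_{\bf n}e\not\equiv0$ on $\Gamma$.

For $\zeta\in C^\infty[0,\ell]$ and $E\in\{E_1,\dots,E_n\}$, let $M_E(\zeta)$ be the quadratic form on the eigenspace of $E$ that governs the first order perturbation along $Y+t\zeta$. It is linear in $\zeta$. Suppose that $Y+t\zeta\in\mathcal Y$ for small $t\ge0$. Then $E$ does not split, so $M_E(\zeta)$ is a scalar. Differentiating the relation gives
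\begin{equation}\label{rel}
\sum_ir_iE_i^{\sigma-1}M_{E_i}(\zeta)=0 .
\end{equation}
Every $\zeta\in C_c^\infty(\ell',\ell)$ is a difference of two such directions. Indeed $\zeta=(\zeta+\zeta_1)-\zeta_1$, where $\zeta_1=0$ on $[0,\ell']$, $\zeta_1''\in C_c^\infty(\ell',\ell)$ and $\zeta_1''\le-|\zeta''|$. So for all these $\zeta$ the form $M_E(\zeta)$ is scalar and \eqref{rel} holds.

By Hadamard's formula, $(\partial_{\bf n}e)^2$ is then the same function on $\Gamma$ for all unit vectors $e$ of the eigenspace. If the eigenspace had dimension at least two, then at each point of $\Gamma$ some unit vector would have zero normal derivative. This function would then vanish identically, which we have excluded. So $E_1,\dots,E_n$ are simple, and \eqref{rel} becomes
\[
\sum_ir_iE_i^{\sigma-1}(R\,\partial_{\bf n}e_i)^2=0\quad\hbox{on }\Gamma .
\]

Discard the indices with $r_i=0$. Let $b_{i,m}$ be the coefficients of $e_i$, and let $m_*$ be the least $m$ such that some $b_{i,m}$ is nonzero. Since $\alpha$ is irrational, the power $R^{2m_*\alpha+2l}$ arises only from the squares $J_{m_*\alpha}^2$. The series of $J_{m_*\alpha}$ has alternating signs, so no coefficient of its square vanishes. Therefore
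\[
\sum_ir_i\,b_{i,m_*}^2E_i^{\sigma-1+m_*\alpha}E_i^{\,l}=0\quad\hbox{for all }l\ge0 .
\]
The $E_i$ are distinct, so Vandermonde's determinant forces all $b_{i,m_*}$ to vanish. This is a contradiction.
\end{proof}

\begin{thm}\label{domain}
There are a bounded convex domain $D\subset\R^2$ and a nonempty open set $O_D\subset D$ with the following properties.
\begin{itemize}
\item[(i)] The Dirichlet eigenvalues of $D$, listed with multiplicity, are linearly independent over $\Q$, and so are their square roots.
\item[(ii)] There is an orthonormal sequence of Dirichlet eigenfunctions $\varphi_k$ with $\sup_k\|\varphi_k\|_\infty<\infty$ and $\sup_{O_D}|\varphi_k|\to0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal X_m\subset\mathcal X$ be the set where $K_\tau$ has a simple eigenvalue whose normalized eigenfunction $e$ satisfies $\|e\|_\infty<1$ and $\sup_{x\ge\pi}|e|<1/m$. This set is dense by Lemma \ref{gap}. It is also open. Indeed, after pulling back to a fixed rectangle, the eigenfunction of a simple eigenvalue depends continuously on $(\tau,Y)$ in $L^2$ and is locally bounded in $H^2$. So it is continuous in the supremum norm.

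By Baire's theorem, some $(\tau,Y)$ lies in every $\mathcal X_m$ and in none of the countably many sets of Lemma \ref{indep}. Take $D=D_{\tau,Y}$ and let $O_D$ be the interior of its wing. No eigenfunction vanishes on $O_D$, so the sets $\mathcal X_m$ supply infinitely many distinct eigenvalues.
\end{proof}

\section{Separation and loss of compactness in higher dimensions}

Let $N\ge3$, and let $D$, $O_D$, $\varphi_k$ be as in Theorem \ref{domain}. Choose $c_1,\dots,c_{N-3}>0$ so that these numbers and the eigenvalues of $D$ are together linearly independent over $\Q$. Let
\[
\Omega_0=D\times(0,\pi)^{N-2},\qquad O=O_D\times(0,\pi)^{N-2},
\]
with coordinates $z_1,\dots,z_{N-3},z$ in the last factor. From now on $x$ denotes a point of $\Omega_0$. For $a=(a_1,a_2)\in(0,\infty)^2$ consider the Dirichlet operator
\[
A_a=a_1A'-a_2\partial_z^2,\qquad A'=-\Delta_D-\sum_ic_i\partial_{z_i}^2 .
\]
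A linear change of variables turns $A_a$ into $-\Delta$ on a bounded convex domain. So it suffices to prove Theorem C with some $A_a$ in place of $-\Delta$. We write states as $(A_a^{1/2}w,w_t)\in L^2\times L^2$, which makes the energy space independent of $a$. All $A_a$ have a common eigenbasis, so the free group $S_a(t)$ is strongly continuous in $(a,t)$.

A {\em special mode} of index $k$ is a function
\[
e=\pm(2/\pi)^{(N-2)/2}\varphi_k\,\sin z_1\cdots\sin z_{N-3}\,\sin lz,\qquad l\in\N,
\]
and we put $\be=(0,e)$. Special modes are normalized eigenfunctions of every $A_a$. They are bounded by a common constant $M$, and those with different indices are orthogonal.

\begin{lem}\label{tune}
Let $e$ be a special mode with $A_ae=j^2e$, $j\in\N$, and let $\epsilon>0$. There are a special mode $e'$ of arbitrarily large index with $\sup_O|e'|<\epsilon$, a number $j'\in2j\N$, and $a'$ with $|a'-a|<\epsilon$, such that:
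\begin{itemize}
\item[(i)] $A_{a'}e=j^2e$ and $A_{a'}e'=j'^2e'$. These eigenvalues are simple, and no other eigenvalue of $A_{a'}$ is the square of an integer.
\item[(ii)] There is $x_0\in O$ such that for each $\theta\in[0,\frac\pi2]$ one can find $s\in(0,\pi)$ and $\kappa>0$ with
\[
\big(e(x_0)\cos js,\ e'(x_0)\cos j's\big)=\kappa\,(\sin\theta,-\cos\theta).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $A'e=Fe$, so that $a_1F+a_2l^2=j^2$. Fix a large index $k'$, and let $F'$ be the eigenvalue of $A'$ on the special modes of this index. Let $j'\to\infty$ in $2j\N$, and choose $l'\in\N$ with $l'^2/j'^2\to1/a_2$. The linear system
\[
a_1'F+a_2'l^2=j^2,\qquad a_1'F'/j'^2+a_2'l'^2/j'^2=1
\]
converges to a nonsingular system whose solution is $a$. So its solution $a'$ is close to $a$ for large $j'$. Let $e'$ be a special mode with parameters $k',l'$.

Put $\xi=1/a_1'$ and $\zeta=a_2'/a_1'$. Then $F=j^2\xi-l^2\zeta$ and $F'=j'^2\xi-l'^2\zeta$. Since $F,F'$ are rationally independent, so are $\xi,\zeta$, and $\Q\xi+\Q\zeta=\Q F+\Q F'$. Consider a product eigenfunction with $a_1'F''+a_2'l''^2=j''^2$, $j''\in\N$. Here $F''=E+\sum c_im_i^2$, where $E$ is an eigenvalue of $D$ and $m_i\in\N$. Then $F''=j''^2\xi-l''^2\zeta\in\Q F+\Q F'$. By rational independence, $E$ is the planar eigenvalue of $e$ or of $e'$, and all $m_i=1$. So $F''\in\{F,F'\}$, and the independence of $\xi,\zeta$ determines $j''$ and $l''$. This proves (i).

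By analyticity there is $x_0\in O$ with $e(x_0)e'(x_0)\ne0$. At $s=\pi/(2j)$ we have $\cos js=0$ and $\cos j's=\pm1$. Choose the sign of $e'$ so that the second coordinate in (ii) is negative there. Now move $s$ a distance $\pi/(2j')$, in the direction in which the first coordinate becomes positive. The first coordinate stays positive, and the second stays negative until it vanishes at the end. So (ii) follows from the intermediate value theorem.
\end{proof}

Let $g$ be as in Theorem C. If necessary we replace $u$, $f$, $g(v)$ by $-u$, $-f$, $-g(-v)$. We may then assume that, for some $\delta>0$ and $b\ge3\delta$,
\[
g=0\ \hbox{ on }[-3\delta,b],\qquad g>0\ \hbox{ on }(b,\infty).
\]
Put $\rho=\delta/M$ and fix a special mode $e_0$. Let $\cP$ be the Banach space $C^2(\T;L^2)\cap C^1(\T;H^1_0)\cap C(\T;H^2)$ of functions on $\T\times\Omega_0$. For $P\in\cP$ let $W$ be the state of the solution of
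\begin{equation}\label{red}
w_{tt}+A_aw+g(P_t+w_t)=0,\qquad W(0)=\rho\be_0 .
\end{equation}
Then $u=P+w$ solves the forced equation with
\begin{equation}\label{force}
f=P_{tt}+A_aP\in C(\T;L^2).
\end{equation}
Put $V_{a,P}(t)=S_a(-t)W(t)$. By Duhamel's formula and Gronwall's inequality, $V_{a,P}(t)$ depends continuously on $(a,P)$ for each fixed $t$.

\begin{de}
Let $v$ be continuous on $\T\times\overline{\Omega_0}$ with $|v|\le2\delta$. We say that $P$ is {\em adapted to $v$} if $P\in C_c^\infty(\T\times O)$ and
\[
-\delta<P_t<b,\qquad P_t+v<b\qquad\hbox{on }\T\times\overline{\Omega_0}.
\]
\end{de}

Suppose that $P$ is adapted to the velocity $v$ of a periodic free wave $S_a(t)Z$. Then $g(P_t)=g(P_t+v)=0$, so both $0$ and $S_a(t)Z$ solve the equation in \eqref{red}. By \eqref{energy},
\begin{equation}\label{fejer}
\|V_{a,P}(t)\|\le\rho,\qquad t\mapsto\|V_{a,P}(t)-Z\|\ \hbox{ is nonincreasing}.
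\end{equation}

In the next three lemmas, $a,e,e',j,j',x_0$ satisfy conclusions (i) and (ii) of Lemma \ref{tune}, with $a$ in place of $a'$. The first lemma shows that the values of $P_t$ at two points force the solution asymptotically into a half-space.

\begin{lem}\label{half}
Let $P$ be adapted to $0$, and assume that $P_t(\pm s,x_0)\ge b-\eta$. Then
\[
\limsup_{n\to\infty}\big\langle V_{a,P}(2\pi n),\ e(x_0)\cos(js)\,\be+e'(x_0)\cos(j's)\,\be'\big\rangle\le\eta .
\]
\end{lem}

\begin{proof}
Choose $t_n\to\infty$ in $2\pi\N$ along which the upper limit is attained and $W(t_n)$ converges weakly to some $W_\infty$. Let $v$ be the velocity of the free wave $S_a(t)W_\infty$. We apply \eqref{energy} and \eqref{free} to the solutions $P+w$ and $P$. For every $T$, they show that in $L^2((0,T)\times\Omega_0)$
\[
w_t(t_n+\cdot)\rightharpoonup v,\qquad g\big(P_t+w_t(t_n+\cdot)\big)\to0 .
\]
Since $g$ is nondecreasing and positive on $(b,\infty)$, the functions $(P_t+w_t(t_n+\cdot)-b)^+$ tend to $0$ in measure. They are bounded in $L^2$, so they tend to $0$ in $L^1$. Hence $P_t+v\le b$ a.e.\ on $\R_+\times\Omega_0$.

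Multiply this inequality by a nonnegative function in $C_c^\infty(\T\times\Omega_0)$, integrate over $\Omega_0$ and take the mean value over $t\in\R_+$. The eigenfunction expansion of $v$ converges in $L^2(\Omega_0)$ uniformly in $t$, and its terms with noninteger frequency contribute zero. By Lemma \ref{tune} (i), we obtain
\[
P_t+(\lambda\cos jt+\mu\sin jt)\,e+(\lambda'\cos j't+\mu'\sin j't)\,e'\le b
\]
with $\lambda=\langle W_\infty,\be\rangle$, $\lambda'=\langle W_\infty,\be'\rangle$ and some $\mu,\mu'\in\R$. The left side is continuous, so the inequality holds at every point. Averaging over the two points $(\pm s,x_0)$ gives
\[
\lambda\,e(x_0)\cos js+\lambda'e'(x_0)\cos j's\le\eta .
\]
Since $S_a(t_n)$ fixes $\be$ and $\be'$, we have $\lambda=\lim_n\langle V_{a,P}(t_n),\be\rangle$, and likewise for $\lambda'$.
\end{proof}

On the other hand, the value of $P_t$ at a point can be changed at an arbitrarily small cost in $\cP$.

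\begin{lem}\label{bump}
Given $s\in\T$, there are $Q_r\in C_c^\infty(\T\times O)$, for small $r>0$, supported within distance $r$ of $(s,x_0)$, such that as $r\to0$
\[
\partial_tQ_r(s,x_0)=1,\qquad-o(1)\le\partial_tQ_r\le1+o(1),\qquad\|Q_r\|_\cP\to0 .
\]
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
Q_r=(t-s)\,\chi\Big(\frac{\log R}{\log r}\Big),\qquad R=|(t-s,x-x_0)| .
\]
Then $Q_r=t-s$ for $R\le r^2$, $Q_r=0$ for $R\ge r$, and $\partial_tQ_r=\chi+O(1/|\log r|)$. The function $Q_r$ and its first derivatives are bounded. Its second derivatives are supported in $r^2\le R\le r$ and are at most $C/(R|\log r|)$. For each $t$, their squared $L^2$ norms are therefore at most
\[
\frac C{|\log r|^2}\int_{|x|\le r}\frac{{\rm d}x}{\max\{|x|,r^2\}^2}\le\frac{C'}{|\log r|}.
\]
The last inequality holds for every $N\ge2$.
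\end{proof}

For $0\le\theta\le\frac\pi2$ put $Z_\theta=\rho(\cos\theta\,\be+\sin\theta\,\be')$ and $\dot Z_\theta=\rho(-\sin\theta\,\be+\cos\theta\,\be')$. The free wave $S_a(t)Z_\theta$ has velocity
\[
v_\theta=\rho\,(\cos\theta\cos(jt)\,e+\sin\theta\cos(j't)\,e'),\qquad|v_\theta|\le2\delta .
\]
We now lead the solution along the arc $Z_\theta$. The point is that a step of angle $\sigma$ increases the squared separation from the comparison solution by only $O(\sigma^2)$.

\begin{lem}\label{turn}
Let $P$ be adapted to all $v_\theta$, $0\le\theta\le\frac\pi2$, and let $\|V_{a,P}(T)-\rho\be\|<\rho/2$ for some $T\ge0$. For every $\epsilon>0$ there are $\tilde P$ adapted to $v_{\pi/2}$ and $\tilde T>T$ such that
\[
\|\tilde P-P\|_\cP\le\epsilon,\qquad\|V_{a,\tilde P}(\tilde T)-\rho\be'\|<\rho/2 .
\]
\end{lem}

\begin{proof}
Put $d_0=\|V_{a,P}(T)-Z_0\|$. Choose $n$ with $d_0^2+\pi^2\rho^2/n<\rho^2/4$, and put $\sigma=\pi/(2n)$. Starting from $P^0=P$ and $T_0=T$, we construct $P^m$ and increasing times $T_m$, $m\le n$, such that $P^m$ is adapted to $v_\theta$ for $m\sigma\le\theta\le\frac\pi2$ and
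\begin{equation}\label{ind}
\|P^m-P\|_\cP\le m\epsilon/n,\qquad\|V_{a,P^m}(T_m)-Z_{m\sigma}\|^2\le d_0^2+4m\rho^2\sigma^2 .
\end{equation}
The case $m=n$ gives the lemma.

Suppose that $P^m$ and $T_m$ are given, with $m<n$. Take $s$ and $\kappa$ from Lemma \ref{tune} (ii) for the angle $m\sigma$. Then
\begin{equation}\label{sign}
v_\theta(\pm s,x_0)=\rho\kappa\sin(m\sigma-\theta)\le0\quad\hbox{for }m\sigma\le\theta\le\tfrac\pi2 .
\end{equation}
Fix $\eta$ with $0<\eta<\min\{\kappa\rho\sigma,\ b-\max P^m_t\}$. Let $Q_r^\pm$ be the functions of Lemma \ref{bump} at the distinct points $(\pm s,x_0)$, and put
\[
P^{m+1}=P^m+\sum_\pm\big(b-\eta-P^m_t(\pm s,x_0)\big)Q_r^\pm .
\]
Then $P^{m+1}_t(\pm s,x_0)=b-\eta$. As $r\to0$, continuity and \eqref{sign} show that on the supports of $Q_r^\pm$
\[
P^m_t-o(1)\le P^{m+1}_t\le b-\eta+o(1),\qquad P^{m+1}_t+v_\theta\le b-\eta+o(1),
\]
uniformly for $m\sigma\le\theta\le\frac\pi2$. So, for small $r$, $P^{m+1}$ is adapted to all these $v_\theta$, and $\|P^{m+1}-P^m\|_\cP\le\epsilon/n$.

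Write $V=V_{a,P^{m+1}}$. By continuous dependence, if $r$ is small enough, then
\begin{equation}\label{stay}
\|V(t)-Z_{m\sigma}\|^2\le d_0^2+(4m+1)\rho^2\sigma^2
\end{equation}
for $t=T_m$. Fix such an $r$. By \eqref{fejer}, the inequality \eqref{stay} holds for all $t\ge T_m$.

The vector in Lemma \ref{half} equals $-(\kappa/\rho)\dot Z_{m\sigma}$, and $\eta<\kappa\rho\sigma$. So there is $T_{m+1}>T_m$ such that $X=V(T_{m+1})$ satisfies $\langle X,\dot Z_{m\sigma}\rangle\ge-\rho^2\sigma$. We have $\|X\|\le\rho$ and $Z_{(m+1)\sigma}=\cos\sigma\,Z_{m\sigma}+\sin\sigma\,\dot Z_{m\sigma}$. Hence
\[
\|X-Z_{(m+1)\sigma}\|^2-\|X-Z_{m\sigma}\|^2=2(1-\cos\sigma)\langle X,Z_{m\sigma}\rangle-2\sin\sigma\,\langle X,\dot Z_{m\sigma}\rangle\le3\rho^2\sigma^2 .
\]
Together with \eqref{stay}, this proves \eqref{ind} for $m+1$.
\end{proof}

In view of \eqref{force}, the next statement is Theorem C.

\begin{thm}\label{thC}
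There are $a\in(0,\infty)^2$ and $P\in\cP$ such that, for the solution $w$ of \eqref{red}, the trajectory of $u=P+w$ on $\R_+$ is bounded but not precompact in the energy space.
\end{thm}

\begin{proof}
We construct pairs $(a^n,P^n)$, special modes $e_n$ of increasing index, integers $j_n\ge1$ and times $T_n$ such that
\begin{equation}\label{stage}
\begin{gathered}
A_{a^n}e_n=j_n^2e_n,\qquad P^n\hbox{ is adapted to }\rho\cos(j_nt)\,e_n,\\
\|V_{a^n,P^n}(T_n)-\rho\be_n\|<\rho/2 .
\end{gathered}
\end{equation}
We also construct nested closed balls $\mathcal B_n\subset(0,\infty)^2\times\cP$, with centers $(a^n,P^n)$ and positive radii at most $2^{-n}$, on which $\|V_{a,P}(T_n)-\rho\be_n\|<\rho/2$. To start, choose $a^0$ with $A_{a^0}e_0=e_0$, and put $j_0=1$, $P^0=0$, $T_0=0$.

Suppose that stage $n$ is complete. Apply Lemma \ref{tune} to $e_n$ and $a^n$, with a small $\epsilon$, to obtain $e_{n+1}$, $j_{n+1}$ and $a^{n+1}$. We may assume that $(a^{n+1},P^n)$ is in the interior of $\mathcal B_n$. By \eqref{stage} and convexity, there is $\eta_0>0$, independent of $\epsilon$, such that
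\[
P^n_t+\rho\cos\theta\cos(j_nt)\,e_n\le b-\eta_0\quad\hbox{for }0\le\theta\le\tfrac\pi2 .
\]
If $\rho\epsilon<\eta_0$, it follows that $P^n_t+v_\theta<b$ on $\T\times O$. Outside this set, $P^n_t=0$ and $v_\theta\le2\delta<b$. So $P^n$ is adapted to all $v_\theta$. Lemma \ref{turn} now gives $P^{n+1}$ and $T_{n+1}$ satisfying \eqref{stage}, with $(a^{n+1},P^{n+1})$ in the interior of $\mathcal B_n$. The ball $\mathcal B_{n+1}$ exists by continuous dependence.

Let $(a,P)$ be the common point of the balls. By \eqref{fejer} and continuous dependence, $\|W(t)\|\le\rho$ for all $t\ge0$. Moreover $\|W(T_n)-\rho S_a(T_n)\be_n\|<\rho/2$ for every $n$. The $e_n$ are orthonormal eigenfunctions of $A_a$, so the vectors $S_a(T_n)\be_n$ are orthonormal. Therefore
\[
\|W(T_n)-W(T_m)\|\ge(\sqrt2-1)\rho\quad\hbox{for }n\ne m .
\]
The trajectory of $P$ is compact in the energy space. Hence that of $P+w$ is bounded and not precompact.
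\end{proof}

\begin{rem}
The ball $\mathcal B_0$ can be arbitrarily small, so $\|f\|_\infty$ in Theorem C can be made arbitrarily small. Also $g(P_t)=0$ in the limit, so $P$ itself is a periodic solution.
\end{rem}

\section{Some discussions and an extension}

The third space dimension was used only in Lemma \ref{tune}, to make two prescribed frequencies integers at the same time. In the plane, a second basic frequency of the forcing serves the same purpose.

\medskip
\noindent{\bf Theorem C$'$.} {\em Let $\Omega=D$ be the planar convex domain of Theorem \ref{domain}, and assume that $g$ vanishes near $0$ but not identically. Then there are $a\in(0,\infty)^2$ and $F\in C(\T^2;L^2(D))$ such that \eqref{WE} with $f(t)=F(a_1t,a_2t)$ has a solution which is bounded but not precompact on $\R_+$.}

\begin{proof}
We repeat Section 5 with the following changes.

{\em Setting.} Take $\Omega_0=D$, $O=O_D$ and $A_a=-\Delta$. The special modes are $\pm\varphi_k$. The space $\cP$ now consists of functions of $(\vartheta,x)\in\T^2\times D$, and $P_t$ means $a\cdot\nabla_\vartheta P$. In \eqref{red} and \eqref{force} these functions are evaluated at $\vartheta=at$. Continuous dependence on $(a,P)$ holds as before. Adaptedness is defined by the same strict inequalities on $\T^2\times\overline D$, so it is preserved under small changes of $a$.

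{\em Lemma \ref{tune}.} Suppose that $-\Delta e=(ja_1)^2e$. Take a special mode $e'$ of large index, with $-\Delta e'=\omega^2e'$ and $\omega>0$. Choose $j'\in2j\N$ with $|j'-\omega/a_2|\le j$, and put $a'=(a_1,\omega/j')$. Then $a'\to a$ as the index tends to infinity. By Theorem \ref{domain} (i), the components of $a'$ are rationally independent, and $\pm e,\pm e'$ are the only normalized eigenfunctions with frequency in $\Z a_1'+\Z a_2'$. This replaces (i), and (ii) is unchanged. We now put
\[
v_\theta=\rho\,(\cos\theta\cos(j\vartheta_1)\,e+\sin\theta\cos(j'\vartheta_2)\,e'),
\]
and use the points $(\pm(s,s),x_0)$ in place of $(\pm s,x_0)$.

{\em Lemma \ref{half}.} Replace the times $2\pi n$ by a sequence $t_n\to+\infty$ with $at_n\to0$ in $\T^2$. Then $P_t(a(t_n+t),x)\to P_t(at,x)$ uniformly, $S(t_n)\be\to\be$ and $S(t_n)\be'\to\be'$. Use test functions $\chi(at,x)$ with $0\le\chi\in C_c^\infty(\T^2\times D)$. Frequencies outside $\Z a_1+\Z a_2$ contribute zero to the mean value. For the remaining terms the mean value equals the average over $\T^2$, because $a_1,a_2$ are rationally independent. So the same pointwise inequality holds on $\T^2\times D$, with $jt$ and $j't$ replaced by $j\vartheta_1$ and $j'\vartheta_2$.

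{\em Lemma \ref{bump}.} At a point $(\vartheta^0,x_0)$, replace the factor $t-s$ by $a\cdot(\vartheta-\vartheta^0)/|a|^2$ and take $R=|(\vartheta-\vartheta^0,x-x_0)|$. The estimates were proved for all $N\ge2$.

With these changes the proofs of Lemma \ref{turn} and Theorem \ref{thC} apply. We start with $a_1^0$ equal to the frequency of $e_0$, and the two coordinates of $\T^2$ exchange their roles at each stage.
\end{proof}

Theorems B, C and C$'$ show that, for almost periodic forcing, boundedness implies precompactness for all $\Omega$ and $g$ exactly when $N=1$. The proofs also explain the difference. On a string, any limiting oscillation has positive spread along the characteristics that carry it, and \eqref{sepineq} then bounds the total action of the damping on it. In higher dimensions, the later modes can be negligible on the set where the damping acts on the earlier ones.

Several narrower questions are not answered here. We do not know whether compactness can fail for $N=2$ and periodic $f$. Our domains have corners or edges, our forcing is only continuous with values in $L^2$, and our counterexamples use an interval around $0$ on which $g$ vanishes. So for $N\ge2$ the cases of smooth domains, of smooth forcing, of general strictly increasing $g$, and of $g(v)=v^+$ are not covered.

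\begin{thebibliography}{99}

\bibitem{AP} L. Amerio and G. Prouse, {\em Almost-Periodic Functions and Functional Equations}, Van Nostrand Reinhold, New York, 1971.

\bibitem{Ba} J.-B. Baillon, Un exemple concernant le comportement asymptotique de la solution du probl\`eme $du/dt+\partial\varphi(u)\ni0$, {\em J. Funct. Anal.} {\bf 28} (1978), 369--376.

\bibitem{BH} M. Biroli and A. Haraux, Asymptotic behavior for an almost periodic, strongly dissipative wave equation, {\em J. Differential Equations} {\bf 38} (1980), 422--440.

\bibitem{BP} F. E. Browder and W. V. Petryshyn, The solution by iteration of nonlinear functional equations in Banach spaces, {\em Bull. Amer. Math. Soc.} {\bf 72} (1966), 571--575.

\bibitem{CNP} D. Coronel, A. Navas and M. Ponce, On bounded cocycles of isometries over minimal dynamics, {\em J. Mod. Dyn.} {\bf 7} (2013), 45--74.

\bibitem{E} M. Edelstein, The construction of an asymptotic center with a fixed-point property, {\em Bull. Amer. Math. Soc.} {\bf 78} (1972), 206--208.

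\bibitem{F} J. Favard, Sur les \'equations diff\'erentielles lin\'eaires \`a coefficients presque-p\'eriodiques, {\em Acta Math.} {\bf 51} (1928), 31--81.

\bibitem{Gr} P. Grisvard, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{H83} A. Haraux, Almost-periodic forcing for a wave equation with a nonlinear, local damping term, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 94} (1983), 195--212.

\bibitem{H15} A. Haraux, Some simple problems for the next generations, arXiv:1512.06540 (2015).

\bibitem{Ha} A. Hassell, Ergodic billiards that are not quantum unique ergodic, with an appendix by the author and L. Hillairet, {\em Ann. of Math.} {\bf 171} (2010), 605--618.

\bibitem{He} D. Henry, {\em Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, Cambridge, 2005.

\bibitem{Hu} H. S. Hundal, An alternating projection that does not converge in norm, {\em Nonlinear Anal.} {\bf 57} (2004), 35--61.

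\bibitem{I} H. Ishii, On the existence of almost periodic complete trajectories for contractive almost periodic processes, {\em J. Differential Equations} {\bf 43} (1982), 66--72.

\bibitem{Ka} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LZ} B. M. Levitan and V. V. Zhikov, {\em Almost Periodic Functions and Differential Equations}, Cambridge University Press, Cambridge, 1982.

\bibitem{LiZ} Z. Li and M. Zworski, Bouncing-ball modes in ergodic billiards, arXiv:2609.36501 (2026).

\bibitem{LW} Z. Liu and W. Wang, Favard separation method for almost periodic stochastic differential equations, {\em J. Differential Equations} {\bf 260} (2016), 8109--8136.

\bibitem{PS} L. Paunonen and D. Seifert, Asymptotics for periodic systems, arXiv:1704.08081 (2017).

\bibitem{Pe} P. Pedregal, {\em Parametrized Measures and Variational Principles}, Birkh\"auser, Basel, 1997.

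\bibitem{PrS} Y. Privat and M. Sigalotti, The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent, {\em ESAIM Control Optim. Calc. Var.} {\bf 16} (2010), 794--805.

\bibitem{S} M. Slemrod, Weak asymptotic decay via a ``relaxed invariance principle'' for a wave equation with nonlinear, non-monotone damping, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 113} (1989), 87--97.

\bibitem{Z} V. V. Zhikov, Monotonicity in the theory of almost periodic solutions of nonlinear operator equations, {\em Math. USSR-Sb.} {\bf 19} (1973), 209--223.

\end{thebibliography}

\end{document}
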